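\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\gs}{\mathfrak{S}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}
\title[The $k$-correlations of a short divisor sum]{The $k$-Correlations of a
Short Divisor Sum: A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Goldston--Y{\i}ld{\i}r{\i}m formula for the
$k$-correlations of $\Lambda_R$ when every multiplicity is odd or at most $4$.
The formula was stated for all multiplicities, but it is false for the even
moments from the sixth on, so the restriction cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

For $R\ge1$ and any integer $n$, put
\begin{equation}
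\Lambda_R(n)=\sum_{d\mid n,\ d\le R}\mu(d)\log(R/d). \label{1.1}
\end{equation}
Let $\bj=(j_1,\dots,j_r)$ consist of distinct integers, and let
$\ba=(a_1,\dots,a_r)$ consist of positive integers with sum $k$. This paper is
about the sums
\begin{equation}
\mathcal S_k(N,\bj,\ba)=\sum_{n=1}^N
\Lambda_R(n+j_1)^{a_1}\cdots\Lambda_R(n+j_r)^{a_r}. \label{1.2}
\end{equation}
Write $\nu_p(\bj)$ for the number of classes modulo $p$ that contain some
$j_i$, and
\[
\gs(\bj)=\prod_p\Big(1-\frac1p\Big)^{-r}\Big(1-\frac{\nu_p(\bj)}p\Big).
\]
The main theorem of Goldston and Y{\i}ld{\i}r{\i}m in \cite{GYIII} (Theorem 1.1
there) asserts that, for $R\ge2$ and $\max_i|j_i|\le R$,
\begin{equation}
\mathcal S_k(N,\bj,\ba)=\big(\mathcal C_{a_1}\cdots\mathcal C_{a_r}\gs(\bj)
+o_k(1)\big)N(\log R)^{k-r}+O(R^k), \label{1.3}
\end{equation}
where the $\mathcal C_a$ are computable rational numbers beginning
$1,1,\frac34,\frac34$.

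This cannot be proved in the generality stated, because it is false when $r=1$
and $k=6$. We determine which of the constants $\mathcal C_a$ exist, and we
prove \eqref{1.3}, with its full uniformity, whenever the constants appearing
in it exist. Call a positive integer \emph{regular} if it is odd or equal to
$2$ or $4$.

\begin{theorem}\label{Theorem1}
Suppose that $a_1,\dots,a_r$ are regular. Then for $N\ge1$, $R\ge2$ and
$\max_i|j_i|\le R$ we have
\begin{equation}
\begin{split}
\mathcal S_k(N,\bj,\ba)={}&\bigg(\mathcal C_{a_1}\cdots\mathcal C_{a_r}\gs(\bj)
+O_k\Big(\frac{(\log\log 9R)^B}{\log R}\Big)\bigg)N(\log R)^{k-r}\\
&+O(R^k),
\end{split}\label{1.4}
\end{equation}
where $B$ depends only on $k$. The constants $\mathcal C_a$, given by
\eqref{3.1}, are computable rational numbers, and
\[
\mathcal C_1=1,\qquad \mathcal C_2=1,\qquad \mathcal C_3=\frac34,\qquad
\mathcal C_4=\frac34 .
\]
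\end{theorem}

There is no restriction here on $k$ or $r$, and every case with $k\le5$ is
included. The next theorem shows that no other $\mathcal C_a$ exists.

\begin{theorem}\label{Theorem2}
Let $k\ge6$ be even and put $D=\binom{k}{k/2}-k-1$, so that $D>k-1$. If $R$ is
large in terms of $k$ and $N\ge R^k$, then
\begin{equation}
\sum_{n=1}^N\Lambda_R(n)^k\gg_k N(\log R)^D. \label{1.5}
\end{equation}
Hence \eqref{1.3} fails for $\ba=(k)$, whatever value is given to
$\mathcal C_k$.
\end{theorem}

For example, the sixth moment is $\gg N(\log R)^{13}$, while \eqref{1.3} would
make it $\ll N(\log R)^5$. If $r\ge2$ and some $a_i$ is not regular, the product
of constants in \eqref{1.3} is therefore undefined, and we make no claim about
the size of $\mathcal S_k$.

Theorem \ref{Theorem2} is not new. It follows from the case $A=1$ of
\cite[Theorem 1.3]{GKM}, by which Granville, Koukoulopoulos and Maynard showed
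that the true exponent is $D+1$, although we have not seen the conflict with
\cite{GYIII} recorded. We include a proof because it takes only a few further
lines. The conflict can be seen in the estimate (7.24) of \cite{GYIII}, which
is meant to show that the integrals defining the constants converge absolutely.
For $k=6$ the integrand grows like $|t|^8$ when the imaginary parts of the
variables are $(t,t,t,-t,-t,-t)$. For $k=5$ it fails to decay along
$(t,t,t,-t,-t)$, so that argument does not cover the fifth moment either.

Formula \eqref{1.3} was proved for $k\le3$ in \cite{GYI}, and for multiplicities
at most $2$ in \cite{GYgaps}. Even moments, which is the case $r=1$ with $k$
even, are treated in \cite{GKM}. When the factor $\log(R/d)$ is omitted from
\eqref{1.1}, Motohashi \cite{M} evaluated the fourth moment. Balazard, Naimi and
P\'etermann \cite{BNP}, building on de la Bret\`eche \cite{B}, then showed that
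the higher moments are polynomials in $\log R$ up to a small error. The general
results among these rest on long iterated contour shifts. Green and Tao
\cite[Appendix D]{GT} avoid such shifts by using a smooth cut-off, but that
changes the function $\Lambda_R$.

Our proof keeps $\Lambda_R$ and moves no contour across a pole of a zeta factor.
It separates two questions. In Section 2 an integration by parts shows that the
integral attached to one shift is nearly a polynomial in $\log R$, with no
attempt to find the degree. In Section 3 we read off the degree and the leading
coefficient from a Laplace transform, by dominated convergence. The transform
confines the variables to the hyperplane $s_1+\dots+s_a=1$, where the zeta
factors of complementary sets have the same size; for odd $a$ they cancel in
pairs. Section 4 assembles the shifts and Section 5 evaluates the constants.
Section 6 contains the proof of Theorem \ref{Theorem2}.

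Several ingredients are borrowed. The Mellin integral and its Euler product are
those of \cite{GYIII}, where the method is credited to Sarnak and Friedlander
and to work with Conrey and Farmer. The primes dividing the differences of the
shifts are estimated much as in \cite{GYgaps}. The statement of Theorem
\ref{Theorem2.1} is modelled on \cite{BNP}, and the recurrence \eqref{2.7} is
the usual one for multivariate splines \cite{BHR}. As we recall it, \cite{BNP}
also distinguishes odd from even moments, so we do not claim the role of parity
as new. Rescaling the variables and passing to the limit is the device of
\cite{GT}. Testing a divisor sum against $d^{it}$, as we do in Section 6, is
familiar from \cite{HT}.

\emph{Notation.} We let $\mathcal P(a)$ be the family of non-empty subsets of
$\{1,\dots,a\}$. For $s=(s_1,\dots,s_a)$ we write $\tau_m=\sum_{l\in m}s_l$ and
$\tau=s_1+\dots+s_a$. We will often use the identity
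\begin{equation}
\sum_{m\in\mathcal P(a)}(-1)^{\#m}=-1. \label{1.6}
\end{equation}
Unless something else is indicated, complex integrals are taken upward along
vertical lines in the right half-plane. The letter $B$ denotes a constant that
need not be the same at each occurrence. It and the implied constants may depend
on $k$, $a$ and the fixed parameters $\epsilon,A,c_l$, but not on $N$, $R$,
$\bj$, $L$, $y$ or $\sigma$.

\section{Initial treatment of a single shift}

For $\RE s_l>0$ define
\[
Z_a(s)=\prod_{m\in\mathcal P(a)}\zeta(1+\tau_m)^{(-1)^{\#m}}.
\]
For real $L$ and $y\in[0,\infty)^a$ put $Y=1+y_1+\dots+y_a$ and
\begin{equation}
M_a(L,y)=\frac1{(2\pi i)^a}\int Z_a(s)\prod_{l=1}^a
\frac{e^{(L-y_l)s_l}}{s_l^2}\,ds_l. \label{2.1}
\end{equation}
The function $Z_a$ is an absolutely convergent multiple Dirichlet series, and
\begin{equation}
\frac1{2\pi i}\int\frac{e^{xw}}{w^2}\,dw=x_+:=\max(x,0). \label{2.2}
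\end{equation}
Hence $M_a(L,y)$ does not depend on the lines of integration, is continuous in
$L$, and vanishes for $L\le0$. The result of this section holds for every
$a\ge1$.

\begin{theorem}\label{Theorem2.1}
There is a polynomial $Q_y$, of degree less than $2^a$ and with coefficients
$\ll Y^B$, such that
\[
M_a(L,y)=Q_y(L)+O(Y^BL^{-2})\qquad (L\ge\tfrac12).
\]
\end{theorem}

The one substantial fact that we quote is classical \cite[Chapter III]{T}. For a
small $c>0$, in the region $\RE w\ge-c/\log(|\IM w|+2)$ the function
$\zeta(1+w)$ has no zeros, and both $\zeta(1+w)-1/w$ and $1/\zeta(1+w)$ are
$\ll\log(|\IM w|+2)$. Put $W(w)=w\zeta(1+w)/(1+w)$, so that $W(0)=1$. If $f(w)$
is any one of $W(w)$, $1/W(w)$ and $1/\zeta(1+w)$, then Cauchy's estimate gives
\begin{equation}
f^{(n)}(w)\ll_n(1+|w|)^\epsilon\qquad(\RE w\ge0,\ n\ge0) \label{2.3}
\end{equation}
for each $\epsilon>0$. We separate the poles in \eqref{2.1} by writing
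\[
\zeta(1+w)=\Big(1+\frac1w\Big)W(w),\qquad
\frac1{w^2\zeta(1+w)}=\Big(1+\frac1w\Big)\frac1{(1+w)^2W(w)} .
\]
Let $\mathcal E$ consist of the $m\in\mathcal P(a)$ for which $\#m$ is even or
equal to $1$. The integrand in \eqref{2.1} then equals
$G(s)e^{L\tau}\prod_{m\in\mathcal E}(1+1/\tau_m)$, where
\[
G(s)=\prod_{l=1}^a\frac{e^{-y_ls_l}}{(1+s_l)^2W(s_l)}
\prod_{\#m\text{ even}}W(\tau_m)
\prod_{\#m\ge3\text{ odd}}\frac1{\zeta(1+\tau_m)} .
\]
By \eqref{2.3}, every partial derivative $\partial^nG$ of order $n\ge0$
satisfies
\begin{equation}
\partial^nG(s)\ll_n Y^n\prod_{l=1}^a(1+|s_l|)^{-3/2}\qquad(\RE s_l\ge0).
\label{2.4}
\end{equation}
Multiplying out, we find that $M_a(L,y)$ is the sum over
$\mathcal F\subset\mathcal E$ of
\begin{equation}
J_{\mathcal F}(L)=\frac1{(2\pi i)^a}\int
\frac{G(s)e^{L\tau}}{\prod_{m\in\mathcal F}\tau_m}\,ds_1\cdots ds_a .
\label{2.5}
\end{equation}
By \eqref{2.4} and Cauchy's theorem, these integrals are also independent of the
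lines.

We prove by induction on $\#\mathcal F$ that, for every integer $A\ge1$ and all
$L\ge\frac12$,
\begin{equation}
J_{\mathcal F}(L)=Q_{\mathcal F}(L)+O(Y^BL^{-A}), \label{2.6}
\end{equation}
where $Q_{\mathcal F}$ is zero or a polynomial of degree less than
$\#\mathcal F$ with coefficients $\ll Y^B$.

\emph{Case 1.} The form $\tau$ is not a linear combination of the $\tau_m$ with
$m\in\mathcal F$. This includes $\mathcal F=\emptyset$. There is then a real
vector $v$ at which $\tau$ equals $1$ and all these $\tau_m$ vanish. The
operator $\partial_v=\sum_l v_l\,\partial/\partial s_l$ multiplies $e^{L\tau}$
by $L$ and annihilates the denominator in \eqref{2.5}. Integrating by parts $n$
times therefore replaces $G$ by $(-L)^{-n}\partial_v^nG$. On the lines
$\RE s_l=1/L$ we have $|e^{L\tau}|=e^a$ and $|\tau_m|\ge1/L$, so \eqref{2.4}
gives $J_{\mathcal F}(L)\ll_n Y^nL^{\#\mathcal F-n}$. Taking $n=A+\#\mathcal F$,
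we obtain \eqref{2.6} with $Q_{\mathcal F}=0$.

\emph{Case 2.} We have $\tau=\sum_{m\in\mathcal F}\lambda_m\tau_m$ with
constants $\lambda_m$. Differentiation under the integral sign gives
\begin{equation}
J_{\mathcal F}'(L)=\sum_{m\in\mathcal F}\lambda_m
J_{\mathcal F\setminus\{m\}}(L), \label{2.7}
\end{equation}
the integrals on the right being absolutely and locally uniformly convergent. By
the inductive hypothesis, \eqref{2.7} is a polynomial plus an error
$E(L)\ll Y^BL^{-A-1}$. Now integrate from $1$ to $L$. Since
$J_{\mathcal F}(1)\ll1$ and $\int_1^LE=\int_1^\infty E+O(Y^BL^{-A})$, we again
obtain \eqref{2.6}.

Summing \eqref{2.6} over $\mathcal F$, with $A=2$, proves Theorem
\ref{Theorem2.1}.

\section{The main term for a single shift}

Fix positive numbers $c_1,\dots,c_a$ with sum $1$. Let $\Pi$ be the set of $s$
with $\RE s_l=c_l$ and $\tau=1$, and give it the positive measure
$d\omega=(2\pi i)^{1-a}ds_1\cdots ds_{a-1}$. When $a=1$ this is a unit mass at
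$s_1=1$. Define
\begin{equation}
\mathcal C_a=\frac1{(a-1)!}\int_\Pi K_a(s)\,d\omega,\qquad
K_a(s)=\prod_{m\in\mathcal P(a)}\tau_m^{(-1)^{\#m+1}}\prod_{l=1}^a\frac1{s_l^2}.
\label{3.1}
\end{equation}

\begin{theorem}\label{Theorem3.1}
Let $a$ be regular. The integral in \eqref{3.1} converges absolutely, its value
does not depend on the $c_l$, and
\begin{equation}
M_a(L,y)=\mathcal C_aL^{a-1}+O(Y^BL^{a-2})\qquad(L\ge\tfrac12). \label{3.2}
\end{equation}
\end{theorem}

The uniformity in $y$ has already been supplied by Theorem \ref{Theorem2.1}. It
remains to show, for each fixed $y$, that $Q_y(L)=\sum_n\gamma_nL^n$ has
$\gamma_{a-1}=\mathcal C_a$ and $\gamma_n=0$ for $n\ge a$. This will also show
that the choice of the $c_l$ is immaterial. For $0<\sigma<1$, Theorem
\ref{Theorem2.1} gives
\begin{equation}
I(\sigma):=\sigma^a\int_0^\infty M_a(L,y)e^{-\sigma L}\,dL
=\sum_n n!\,\gamma_n\sigma^{a-1-n}+O_y(\sigma^a). \label{3.3}
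\end{equation}
It is therefore enough to prove that $I(\sigma)\to(a-1)!\,\mathcal C_a$ as
$\sigma\to0$.

In \eqref{2.1} take the lines $\RE s_l=\sigma c_l$, and use $s_1,\dots,s_{a-1}$
and $\tau=\sigma+it$ as variables. This gives
\[
M_a(L,y)e^{-\sigma L}=\frac1{2\pi}\int_{-\infty}^\infty\Psi(t)e^{itL}\,dt,
\qquad
\Psi(t)=\int_{\tau=\sigma+it}Z_a(s)\prod_{l=1}^a\frac{e^{-y_ls_l}}{s_l^2}
\,d\omega .
\]
As $Z_a$ is bounded on these lines, $\Psi$ is continuous and integrable. The
left side is integrable in $L$ and vanishes for $L\le0$. Hence
$I(\sigma)=\sigma^a\Psi(0)$ by Fourier inversion. Replace $s$ by $\sigma s$ and
put $\eta(w)=\sigma\zeta(1+\sigma w)$. Using \eqref{1.6}, we obtain
\begin{equation}
I(\sigma)=\int_\Pi K_{a,\sigma}(s)\prod_{l=1}^ae^{-\sigma y_ls_l}\,d\omega,
\quad
K_{a,\sigma}(s)=\prod_{m\in\mathcal P(a)}\eta(\tau_m)^{(-1)^{\#m}}
\prod_{l=1}^a\frac1{s_l^2}. \label{3.4}
\end{equation}
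Since $\eta(w)\to1/w$ as $\sigma\to0$, the integrand tends pointwise to
$K_a(s)$. By dominated convergence, all that we need is an integrable majorant
for $K_{a,\sigma}$ that is independent of $\sigma$.

The main observation is that, on any fixed line $\RE w=\beta$ with $0<\beta<1$,
\begin{equation}
|\eta(1-w)|\asymp|\eta(w)|. \label{3.5}
\end{equation}
Indeed $|\eta(w)|=|\eta(\bar w)|$, and $\bar w$ is joined to $1-w$ by a
horizontal segment of length less than $1$. At each point $u$ of this segment,
\[
\Big|\frac{\eta'}{\eta}(u)\Big|\le-\sigma\frac{\zeta'}{\zeta}(1+\sigma\RE u)
\ll\frac1{\RE u}\ll_\beta1 .
\]
On $\Pi$, replacing a proper subset $m$ by its complement changes $\tau_m$ into
$1-\tau_m$. Thus complementary sets give values of $\eta$ of the same size. The
full set gives $\eta(1)\asymp1$.

\emph{Case 1.} Let $a$ be odd. Complementary sets have opposite parity, so their
factors cancel in pairs, up to a bounded amount. Hence
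$K_{a,\sigma}(s)\ll\prod_l|s_l|^{-2}$, which is integrable on $\Pi$.

For the other two cases put $\xi(w)=w\eta(w)=(1+\sigma w)W(\sigma w)$. By
\eqref{2.3},
\begin{equation}
(1+\sigma|w|)^{1-\epsilon}\ll|\xi(w)|\ll(1+\sigma|w|)^{1+\epsilon}
\qquad(\RE w>0). \label{3.6}
\end{equation}

\emph{Case 2.} Let $a=2$. Then
$K_{2,\sigma}(s)\ll|s_1s_2\xi(s_1)\xi(s_2)|^{-1}\ll|s_1|^{-2}$, which is
integrable.

\emph{Case 3.} Let $a=4$. Given a point of $\Pi$, relabel its coordinates so that
$|s_1|\ge|s_2|\ge|s_3|\ge|s_4|$, and put $w_1=s_2+s_3$, $w_2=s_2+s_4$,
$w_3=s_3+s_4$. These represent the three ways of splitting the indices into two
pairs, so \eqref{3.5} gives
\[
|K_{4,\sigma}(s)|\asymp\frac1{|w_1w_2w_3|^2}
\left|\frac{\xi(w_1)\xi(w_2)\xi(w_3)}{\xi(s_1)\xi(s_2)\xi(s_3)\xi(s_4)}\right|^2 .
\]
We have $|w_n|\le2|s_n|$ for $n=1,2,3$, so by \eqref{3.6} the last factor is
$\ll|s_1|^{12\epsilon}$. Also $s_1=1-\frac12(w_1+w_2+w_3)\ll|w_1w_2w_3|$,
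because each $|w_n|\gg1$. Take $\epsilon=\frac1{24}$. Since
$|w_n|\asymp|1-w_n|$, we conclude that, in any labelling,
\[
K_{4,\sigma}(s)\ll|(s_1+s_2)(s_1+s_3)(s_1+s_4)|^{-3/2}.
\]
These three sums are coordinates on $\Pi$, so this majorant is integrable, and
Theorem \ref{Theorem3.1} follows.

\section{The $k$-correlations}

We now prove \eqref{1.4}. Let $L=\log R$. List the shifts with multiplicity as
$h_1,\dots,h_k$, and let $I_i=\{l:h_l=j_i\}$, so that $\#I_i=a_i$. For
squarefree $d_1,\dots,d_k$, the integers $n$ with $d_l\mid n+h_l$ for all $l$
form either the empty set or a single residue class. If $\rho(d)$ is their
density, then $N\rho(d)+O(1)$ of them lie in $[1,N]$. Since
$\sum_{d\le R}\log(R/d)\le R$, expanding \eqref{1.2} gives
\begin{equation}
\mathcal S_k(N,\bj,\ba)=NT(L)+O(R^k),\qquad
T(L)=\sum_d\rho(d)\prod_{l=1}^k\mu(d_l)(L-\log d_l)_+ . \label{4.1}
\end{equation}
By \eqref{2.2},
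\begin{equation}
T(L)=\frac1{(2\pi i)^k}\int F(s)\prod_{l=1}^k\frac{e^{Ls_l}}{s_l^2}\,ds_l,
\qquad F(s)=\sum_d\rho(d)\prod_{l=1}^k\frac{\mu(d_l)}{d_l^{s_l}} . \label{4.2}
\end{equation}
The Chinese remainder theorem shows that $F=\prod_pF_p$, absolutely convergent
for $\RE s_l>0$, with
\[
F_p(s)=1+\sum_m(-1)^{\#m}p^{-1-\tau_m}.
\]
The sum is over the $m\in\mathcal P(k)$ on which $h_l$ is constant modulo $p$.
Let $\Delta=\prod_{u<v}|j_u-j_v|$. If $p\nmid\Delta$, these $m$ are just the
non-empty subsets of the individual $I_i$. We therefore write
\[
F(s)=H(s)\prod_{i=1}^rZ_{a_i}\big((s_l)_{l\in I_i}\big),\qquad
H(s)=\prod_pH_p(s)=\sum_q\frac{b(q)}{q_1^{s_1}\cdots q_k^{s_k}},
\]
where $q$ runs over $k$-tuples of positive integers and
\[
H_p(s)=F_p(s)\prod_{i=1}^r\ \prod_{\emptyset\ne m\subset I_i}
\big(1-p^{-1-\tau_m}\big)^{(-1)^{\#m}} .
\]
Inserting the series for $H$ in \eqref{4.2} separates the shifts:
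\begin{equation}
T(L)=\sum_qb(q)\prod_{i=1}^rM_{a_i}\big(L,(\log q_l)_{l\in I_i}\big).
\label{4.3}
\end{equation}

To justify this and to use it, we estimate the $b(q)$. As a function of the
quantities $p^{-1-\tau_m}$, the factor $H_p$ is one of $O_k(1)$ power series,
each convergent in the open unit polydisc. It has constant term $1$, and it has
no linear terms if $p\nmid\Delta$. Hence, for $0\le\delta\le\frac14$,
\begin{equation}
\sum_q|b(q)|(q_1\cdots q_k)^{\delta/k}\le\prod_p\big(1+O(p^{-3/2})\big)
\prod_{p\mid\Delta}\big(1+O(p^{-1+\delta})\big). \label{4.4}
\end{equation}
Put $X=\log9R$ and $\delta=1/(4\log X)$. Since $\Delta\le(2R)^{k^2}$ has $O(X)$
prime factors,
\[
\sum_{p\mid\Delta}p^{-1+\delta}\ll X^\delta\sum_{p\le X}\frac1p+X^\delta
\ll1+\log\log X .
\]
Thus \eqref{4.4} is $\ll(\log X)^B$. We also have
$1+\log x\ll_A\delta^{-1}x^{\delta/(kA)}$ for $x\ge1$, so for any fixed $A\ge1$,
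\begin{equation}
\sum_q|b(q)|\big(1+\log(q_1\cdots q_k)\big)^A\ll(\log\log9R)^B. \label{4.5}
\end{equation}
Finally, by \eqref{1.6}, each residue class modulo $p$ containing a shift
contributes $-1/p$ to $F_p(0)$, and each $I_i$ contributes the factor
$(1-1/p)^{-1}$ to $H_p(0)$. Therefore
\begin{equation}
\sum_qb(q)=\prod_pH_p(0)=\gs(\bj). \label{4.6}
\end{equation}

So far the $a_i$ have been arbitrary. If they are regular, we apply \eqref{3.2}
to each factor in \eqref{4.3}. Then \eqref{4.5} and \eqref{4.6} give
\[
T(L)=\mathcal C_{a_1}\cdots\mathcal C_{a_r}\gs(\bj)L^{k-r}
+O\big((\log\log9R)^BL^{k-r-1}\big),
\]
and \eqref{1.4} follows from \eqref{4.1}.

\section{The constants $\mathcal C_a$}

It is immediate from \eqref{3.1} that $\mathcal C_1=1$. Let $a\ge2$ be regular.
To see that $\mathcal C_a$ is rational, take $c_l=(2^{1/a}/4)^l$ for $l<a$, so
that $1,c_1,\dots,c_{a-1}$ are linearly independent over $\mathbb Q$. No
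non-zero affine form in $s_1,\dots,s_{a-1}$ with rational coefficients then
vanishes anywhere on the lines of integration. Call a function \emph{special} if
it is a polynomial over $\mathbb Q$ divided by a product of such forms. After
$s_a$ is eliminated, $K_a$ is special and integrable.

Suppose that $f(s_1,\dots,s_n)$ is special and integrable. By Fubini's theorem
its degree in $s_n$ is at most $-2$. Hence $(2\pi i)^{-1}\int f\,ds_n$ is the sum
of the residues to the left of the line. The poles are rational affine forms in
$s_1,\dots,s_{n-1}$. Distinct poles never meet, and each has constant real part,
so it stays on one side of the line; which side is decided by comparing two
algebraic numbers. Each residue is special. The integral is therefore special,
and it is integrable by Fubini's theorem. After $a-1$ such steps we have computed
$\mathcal C_a$ as a rational number.

For the numerical values we take $c_l=1/a$. If $f$ is bounded and analytic for
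$\RE w\ge\frac12$, closing the contour to the right gives
\begin{equation}
\frac1{2\pi i}\int_{\RE w=1/2}\frac{f(w)}{w(1-w)}\,dw=f(1). \label{5.1}
\end{equation}
On $\Pi$ we have $K_2=1/(s_1(1-s_1))$, and so $\mathcal C_2=1$.

Next, $K_3=\prod_l1/(s_l(1-s_l))$ on $\Pi$. For $0<\RE w<1$,
\[
\frac1{w(1-w)}=\int_{-\infty}^\infty\min(1,e^x)e^{-wx}\,dx .
\]
The Fourier transform of a product is the convolution of the transforms, so
\[
\mathcal C_3=\frac12\int_{-\infty}^\infty\min(1,e^x)^3e^{-x}\,dx
=\frac12\Big(\frac12+1\Big)=\frac34 .
\]

For $a=4$ we use the coordinates $u_n=s_1+s_n$, $n=2,3,4$, on $\Pi$. The
Jacobian of this change of variables is $2$, and
\[
\mathcal C_4=\frac1{12}\bigg\langle\prod_{l=1}^4\Big(\frac1{s_l}-1\Big)
\bigg\rangle,\qquad\text{where}\quad
\langle f\rangle=\frac1{(2\pi i)^3}\int_{\RE u_n=1/2}f\,
\prod_{n=2}^4\frac{du_n}{u_n(1-u_n)} .
\]
A permutation of the $s_l$ permutes the $u_n$ and changes some of them into
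$1-u_n$, so it preserves the average $\langle\cdot\rangle$. When the product is
expanded, the terms of degrees three and four cancel, because $\tau=1$. Moreover
$1/(s_1s_2)=(1/s_1+1/s_2)/u_2$. By symmetry, therefore,
\[
12\,\mathcal C_4=\langle1\rangle-4\Big\langle\frac1{s_1}\Big\rangle
+12\Big\langle\frac1{s_1u_2}\Big\rangle .
\]
Now $s_1=\frac12(u_2+u_3+u_4-1)$ has real part at least $\frac14$ when every
$\RE u_n\ge\frac12$. We may thus apply \eqref{5.1} in each variable. Each of the
three averages equals the value of its function at $u_2=u_3=u_4=1$, which is $1$.
Hence $\mathcal C_4=\frac9{12}=\frac34$, and Theorem \ref{Theorem1} is proved.

\section{The even moments from the sixth on}

Let $k\ge6$ be even, and use the notation of Section 4 with $r=1$ and $j_1=0$.
Then $\Delta=1$, and $T(L)\ge0$ is the mean value of the periodic function
$\Lambda_{e^L}(n)^k$. By \eqref{4.3}, \eqref{4.4} with $\delta=\frac14$, and
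Theorem \ref{Theorem2.1}, there is a polynomial $P$ with $T(L)=P(L)+O(1)$ for
$L\ge0$. Let $\lambda$ be its degree, with $\lambda=0$ if $P=0$. We will show
that $\lambda\ge D$.

For $x\in[0,\infty)^k$, let $U(x)$ be the mean value of
$\prod_l\Lambda_{e^{x_l}}(n)$, so that
\[
U(x)=\sum_d\rho(d)\prod_{l=1}^k\mu(d_l)(x_l-\log d_l)_+ .
\]
By H\"older's inequality,
$|U(x)|\le\prod_lT(x_l)^{1/k}\ll\prod_l(1+x_l)^{\lambda/k}$. Integrating term by
term, we find for $\RE s_l=\sigma\in(0,1)$ that
\begin{equation}
\frac{H(s)Z_k(s)}{(s_1\cdots s_k)^2}
=\int_{[0,\infty)^k}U(x)e^{-s_1x_1-\dots-s_kx_k}\,dx\ll\sigma^{-\lambda-k}.
\label{6.1}
\end{equation}

Take $s_l=\sigma+i$ for $l\le k/2$ and $s_l=\sigma-i$ for $l>k/2$, and let
$\sigma\to0$. Here
\[
F_p(s)=1-\frac1p+\frac1p\,|1-p^{-\sigma-i}|^k\ge\frac12 .
\]
So no $H_p$ vanishes at $\sigma=0$, and since $H_p=1+O(p^{-2})$, the product
$H(s)$ tends to a non-zero limit. There are $\binom k{k/2}-1$ sets
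$m\in\mathcal P(k)$ with equally many elements in each half of the indices. Each
has even cardinality and contributes $\zeta(1+\sigma\#m)\asymp1/\sigma$ to
$Z_k(s)$. Every other factor of $Z_k(s)$ tends to $\zeta(1+in)^{\pm1}$ for an
integer $n\ne0$, and this is finite and non-zero. Comparison with \eqref{6.1}
gives $\lambda+k\ge\binom k{k/2}-1$, that is, $\lambda\ge D$.

Since $\binom k{k/2}\ge\binom k2>2k$, we have $D>k-1$. As $T(L)\ge0$, the leading
coefficient of $P$ is positive, and so $T(L)\gg L^D$ for large $L$. Theorem
\ref{Theorem2} now follows from \eqref{4.1}.

\end{document}
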